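\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CO}{\mathscr{C}_\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Global gradient regularity by truncation]{A short proof of global gradient regularity for mixed local-nonlocal quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35B65, 35J92, 35M12, 35R11}
\keywords{Boundary regularity, mixed local and nonlocal operators, truncation, monotone operators}

\begin{abstract}
Antonini \& Cozzi proved that solutions of the Dirichlet problem for operators of the type~$-\Delta_p + (-\Delta_q)^s$, with~$p > sq$, are~$C^{1,\theta}$ up to the boundary. We give a short proof of their theorem, under the same hypotheses, which uses no previous regularity result for nonlocal or mixed equations. Once its increments are truncated, the nonlocal term is the divergence of a H\"older continuous vector field. Lieberman's estimate for local equations then applies, and it shows that a high enough truncation is inactive.
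\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
The sum of a second-order elliptic operator and an integrodifferential operator of fractional order describes a diffusion which moves both continuously and by jumps. For the linear model~$-\Delta + (-\Delta)^s$, the H\"older continuity of the gradient up to the boundary was obtained by Biagi, Dipierro, Valdinoci \& Vecchi~\cite{BDVV23} and by Su, Valdinoci, Wei \& Zhang~\cite{SVWZ22}.

For the quasilinear model~$-\Delta_p + (-\Delta_q)^s$, early results with~$p = q$ are due to Garain \& Kinnunen~\cite{GK22} and Garain \& Lindgren~\cite{GL23}. In the range~$p > sq$, De Filippis \& Mingione~\cite{DM24} proved that solutions are~$C^{1,\theta}$ in the interior and globally H\"older continuous with every exponent below one. Building on this, Antonini \& Cozzi~\cite{AC25} reached~$C^{1,\theta}$ regularity up to the boundary. The perturbative scheme of these two papers has since been adapted to singular problems~\cite{BD24} and to systems~\cite{AB26}, while interior estimates for~$p \le sq$ were found by Biswas \& Topp~\cite{BT25} through viscosity methods. Here we prove the regularity theorem of~\cite{AC25} in a different and much shorter way. The Hopf lemma, also contained in~\cite{AC25}, is a separate result which we do not discuss.

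\vspace{4pt}

The setting is that of~\cite{AC25}. Fix~$n \ge 2$,~$p, q \in (1,+\infty)$,~$s, \alpha \in (0,1)$,~$\mu \in [0,1]$,~$\Lambda \ge 1$, and a bounded open set~$\Omega \subset \R^n$. The operator under study is
\[
Qu(x) \coloneqq -\dive A(x, Du(x)) + 2\, \mathrm{P.V.} \int_{\R^n} \phi\big(u(x) - u(y)\big) \frac{B(x,y)}{|x-y|^{n+sq}} \, dy .
\]
The field~$A \colon \Omega \times \R^n \to \R^n$ is continuous, is of class~$C^1$ in the variable~$z \ne 0$, and obeys
\begin{equation}\label{ass:A}
\begin{cases}
|A(x,z)| + |z| |\partial_z A(x,z)| \le \Lambda (|z|^2 + \mu^2)^{\frac{p-2}{2}} |z|, \\
|A(x,z) - A(y,z)| \le \Lambda (|z|^2 + \mu^2)^{\frac{p-1}{2}} |x-y|^\alpha, \\
\langle \partial_z A(x,z) \xi, \xi \rangle \ge \Lambda^{-1} (|z|^2 + \mu^2)^{\frac{p-2}{2}} |\xi|^2,
\end{cases}
\end{equation}
for~$x, y \in \Omega$,~$z \in \R^n \setminus \{0\}$, and~$\xi \in \R^n$. The coefficient~$B$ is measurable, the function~$\phi$ is continuous, odd, and non-decreasing, and
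\begin{equation}\label{ass:Bphi}
\Lambda^{-1} \le B(x,y) = B(y,x) \le \Lambda, \qquad \Lambda^{-1} |t|^q \le \phi(t)\, t \le \Lambda |t|^q,
\end{equation}
for a.e.~$x, y \in \R^n$ and all~$t \in \R$. The spaces appearing in the next statement and the meaning of weak solution are recalled in Section~\ref{sec:prel}.

\begin{theorem}[{Global $C^{1,\theta}$-regularity, \cite[Theorem~1.1]{AC25}}]\label{main:thm}
Assume~\eqref{ass:A},~\eqref{ass:Bphi}, and
\begin{equation}\label{psq}
p > sq.
\end{equation}
Let~$\partial\Omega$ be of class~$C^{1,\alpha}$ and let~$\Omega'$ be a bounded open set with~$\Omega \subset\subset \Omega'$. Take~$f \in L^d(\Omega)$, with~$d > n$, and~$g \in \W^{s,q}(\Omega) \cap W^{1,\infty}(\Omega') \cap C^{1,\alpha}(\partial\Omega)$. If~$u \in W^{1,p}_g(\Omega) \cap \W^{s,q}_g(\Omega)$ is a weak solution of
\begin{equation}\label{dirprob}
\begin{cases}
Qu = f & \quad \mbox{in } \Omega, \\
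u = g & \quad \mbox{in } \R^n \setminus \Omega,
\end{cases}
\end{equation}
then~$u \in C^{1,\theta}(\overline\Omega)$ and~$\|u\|_{C^{1,\theta}(\overline\Omega)} \le C$. The exponent~$\theta \in (0,1)$ is determined by~$n$, $p$, $q$, $s$, $\Lambda$, $d$, $\alpha$, and~$\Omega$. The constant~$C$ is determined by the same quantities together with~$\Omega'$, $\|f\|_{L^d(\Omega)}$, $\|g\|_{\W^{s,q}(\Omega)}$, $\|g\|_{W^{1,\infty}(\Omega')}$, and~$\|g\|_{C^{1,\alpha}(\partial\Omega)}$.
\end{theorem}

The statement is slightly more precise than the one in~\cite{AC25}, where~$\theta$ is also allowed to depend on~$\Omega'$ and on the norms of~$f$ and~$g$.

The proof in~\cite{AC25} flattens the boundary, compares~$u$ on small half-balls with solutions of frozen local problems, and derives a Campanato estimate. It takes from Lieberman~\cite{L88} the boundary estimate for the frozen problems, and it relies on three results of~\cite{DM24} for the mixed equation: the global H\"older estimate with every exponent below one, a boundary Caccioppoli inequality, and the interior~$C^{1,\theta}$ estimate. We need none of these three results, and we never work on small balls. The only regularity theorem we quote is the main result of~\cite{L88}, which concerns equations with no nonlocal term (Theorem~\ref{thm:lieb} below).

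That theorem cannot be applied to~\eqref{dirprob} as it stands. At the outset~$u$ is not known to be continuous, and even for Lipschitz~$u$ the nonlocal term need not be a function. We therefore change the equation, by truncating the increment~$u(x) - u(y)$ inside~$\phi$ at a height of order~$\min\{M, L|x-y|\}$. The new operator is still monotone, so the new problem has a solution~$w$, and~$w$ turns out to be bounded independently of~$M$ and~$L$. This fixes~$M$. The key observation is that the truncated nonlocal term is the divergence of a H\"older continuous vector field of size~$L^m$, where~$m$ can be taken slightly larger than~$\max\{0, sq-1\}$. Such a field can be absorbed in~$A$, and the local theory gives
\[
\|w\|_{C^{1,\theta}(\overline\Omega)} \le C L^{\frac{m}{p-1}} .
\]
Condition~\eqref{psq} is exactly what allows us to take~$m < p-1$. For large~$L$ the truncation is then inactive, and~$w = u$ by uniqueness.

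Several of the ingredients have a history. Feeding the nonlocal term into a global estimate for the local operator is the strategy of the linear theory~\cite{BDVV23, SVWZ22}. The use of an~$L^\infty$ bound to lower the growth of the nonlocal term when~$q > p$ appears in~\cite{DM24}, as an interpolation inequality. Writing a pairwise interaction as a divergence goes back, in mechanics, to Noll~\cite{N55}; see also Lehoucq \& Silling~\cite{LS08}. They integrate along segments, whereas we use the Newtonian kernel, which yields a H\"older continuous field although~$B$ is only measurable. Finally, imposing a Lipschitz constraint and removing it by an a priori estimate is a classical device, see Hartman \& Stampacchia~\cite{HS66}, and so is the level set argument of Lemma~\ref{lem:exist}, see~\cite[Chapter~2]{LU68}. We have not found this combination, or another proof of Theorem~\ref{main:thm} in full generality, in the literature.

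\vspace{4pt}

Section~\ref{sec:prel} contains the definitions and the classical results that we quote. Theorem~\ref{main:thm} is proved in Section~\ref{sec:thm}.

\section{Notation and preliminaries}\label{sec:prel}

\noindent
We begin with our conventions.

\begin{itemize}[leftmargin=*]
\itemsep3pt
\item For~$v \colon \R^n \to \R$ and~$k \ge 0$, we write
\[
\delta v(x,y) \coloneqq v(x) - v(y), \quad K(x,y) \coloneqq \frac{B(x,y)}{|x-y|^{n+sq}}, \quad T_k(t) \coloneqq \max\{-k, \min\{t,k\}\}.
\]

\item Let~$\CO$ be the set of pairs~$(x,y) \in \R^n \times \R^n$ with at least one entry in~$\Omega$. The space~$\W^{s,q}(\Omega)$ consists of the measurable~$v \colon \R^n \to \R$ for which
\[
\|v\|_{\W^{s,q}(\Omega)} \coloneqq \|v\|_{L^q(\Omega)} + \left( \iint_{\CO} \frac{|\delta v|^q}{|x-y|^{n+sq}} \, dx dy \right)^{\frac1q} < +\infty,
\]
and~$\W^{s,q}_g(\Omega)$ consists of those that equal~$g$ outside~$\Omega$. We set~$W^{1,p}_g(\Omega) \coloneqq g + W^{1,p}_0(\Omega)$. Functions in~$W^{1,p}_0(\Omega)$ are always extended to~$\R^n$ by zero, and functions in~$W^{1,p}_g(\Omega)$ by~$g$.

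\item A weak solution of~\eqref{dirprob} is a function~$u \in W^{1,p}_g(\Omega) \cap \W^{s,q}_g(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega A(x,Du) \cdot D\varphi \, dx + \iint_{\CO} \phi(\delta u) \, \delta\varphi \, K \, dx dy = \int_\Omega f \varphi \, dx
\end{equation}
for all~$\varphi \in W^{1,p}_0(\Omega) \cap \W^{s,q}_0(\Omega)$.

\item The first line of~\eqref{ass:A} gives~$|A(x,z)| \le \Lambda (1+|z|)^{p-1}$ and~$A(x,0) = 0$. Integrating the third line along segments, one gets the standard inequalities
\begin{equation}\label{monot}
A(x,z) \cdot z \ge c \, (|z|^p - 1), \qquad \big(A(x,z) - A(x,z')\big) \cdot (z - z') > 0 \quad \mbox{for } z \ne z',
\end{equation}
with~$c = c(p,\Lambda) > 0$.
\end{itemize}

We use the Browder--Minty theorem~\cite[Theorem~26.A]{Z90}: a monotone, hemicontinuous, and coercive map from a separable reflexive real Banach space to its dual is onto. We also use the representation formula~\cite[Lemma~7.14]{GT01}: every~$\varphi \in W^{1,1}_0(\Omega)$ satisfies
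\begin{equation}\label{repr}
\varphi(x) = \int_\Omega E(x - \zeta) \cdot D\varphi(\zeta) \, d\zeta \quad \mbox{for a.e.~} x \in \R^n, \qquad \mbox{where } E(x) \coloneqq \frac{x}{n |B_1| |x|^n}.
\end{equation}
The last tool is the following case of~\cite[Theorem~1]{L88}. A recent proof, which displays the dependence of the constants, is in~\cite[Corollary~1.4]{A26}.\footnote{It is immaterial whether the hypotheses are imposed for~$x \in \Omega$ or for~$x \in \overline\Omega$, since one can extend~$\cA$ by continuity and mollify it in~$z$. If~$\Omega$ is disconnected, the result is applied to each of its finitely many components.}

\begin{theorem}[Lieberman]\label{thm:lieb}
Let~$\eps \in (0,1)$,~$\kappa \in [0,1]$,~$\Lambda_0 \ge 1$, and let~$\partial\Omega$ be of class~$C^{1,\eps}$. Let~$\cA \colon \Omega \times \R^n \to \R^n$ be continuous, of class~$C^1$ in~$z \ne 0$, and such that
\begin{gather*}
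|\partial_z \cA(x,z)| \le \Lambda_0 (\kappa + |z|)^{p-2}, \qquad \langle \partial_z \cA(x,z) \xi, \xi \rangle \ge \Lambda_0^{-1} (\kappa + |z|)^{p-2} |\xi|^2, \\
|\cA(x,z) - \cA(y,z)| \le \Lambda_0 (1 + |z|)^{p-1} |x-y|^\eps, \qquad |\cA(x,0)| \le \Lambda_0,
\end{gather*}
for~$x, y \in \Omega$,~$z \ne 0$, and~$\xi \in \R^n$. Let~$v \in W^{1,p}(\Omega)$ be a weak solution of~$\dive \cA(x,Dv) = 0$ in~$\Omega$ with trace~$\psi$, and suppose that~$\|v\|_{L^\infty(\Omega)} + \|\psi\|_{C^{1,\eps}(\partial\Omega)} \le N$. Then~$v \in C^{1,\theta}(\overline\Omega)$ and~$\|v\|_{C^{1,\theta}(\overline\Omega)} \le C$, where~$\theta = \theta(n,p,\eps,\Lambda_0,\Omega) \in (0,1)$ and~$C = C(n,p,\eps,\Lambda_0,\Omega,N)$.
\end{theorem}

\section{Proof of Theorem~\ref{main:thm}}\label{sec:thm}

\noindent
The proof consists of four steps. The letters~$C, C_0, C_1, C_2$ stand for constants depending only on the quantities listed in Theorem~\ref{main:thm}. In particular, they do not depend on the truncation parameters~$M$ and~$L$. We write~$C_M$ when a dependence on~$M$ is allowed.

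\subsection*{Step 1: The truncated problem}

By~\eqref{psq}, we can fix an exponent~$m$ with
\[
\max\{0, sq-1\} < m < \min\{p-1, \, q-1, \, sq\}.
\]
We then set
\[
\sigma \coloneqq sq - m \in (0,1), \qquad \eps \coloneqq \frac12 \min\left\{ \alpha, \, 1 - \sigma, \, 1 - \frac{n}{d} \right\}.
\]

Fix also an open set~$U$ with~$\Omega \subset\subset U \subset\subset \Omega'$. The datum~$g$ is bounded and Lipschitz continuous on~$U$, with constants at most~$C$. Moreover,
\begin{equation}\label{tail}
\sup_{x \in \Omega} \int_{\R^n \setminus U} \frac{1 + |g(y)|^{q-1}}{|x-y|^{n+sq}} \, dy \le C.
\end{equation}
Indeed, for~$x, x' \in \Omega$ and~$y \notin U$ we have~$|x'-y| \le C|x-y|$ and~$1 + |g(y)|^{q-1} \le C(1 + |g(x') - g(y)|^q)$. It suffices to integrate in~$y$, average over~$x' \in \Omega$, and recall that~$g \in \W^{s,q}(\Omega)$.

Given~$M, L \ge 1$ and~$w \in W^{1,p}_g(\Omega)$, define
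\[
\ell(x,y) \coloneqq |\delta g(x,y)| + \min\{M, L|x-y|\}, \qquad G_w \coloneqq \phi\big(T_\ell(\delta w)\big) K .
\]
The \emph{truncated problem} is to find~$w \in W^{1,p}_g(\Omega)$ such that
\begin{equation}\label{trunc}
\int_\Omega A(x,Dw) \cdot D\varphi \, dx + \iint_{\CO} G_w \, \delta\varphi \, dx dy = \int_\Omega f \varphi \, dx \quad \mbox{for all } \varphi \in W^{1,p}_0(\Omega).
\end{equation}

Whatever~$w$ is,~\eqref{ass:Bphi} gives~$|G_w| \le \overline G \coloneqq \Lambda^2 \ell^{\,q-1} |x-y|^{-n-sq}$. On~$U \times U$ we have~$\ell \le C \min\{M, L|x-y|\}$, and hence~$\ell^{\,q-1} \le C M^{q-1-m} (L|x-y|)^m$. On~$\Omega \times (\R^n \setminus U)$ we have~$\ell \le C_M + |g(y)|$. Therefore, using~\eqref{tail},
\begin{equation}\label{Gbar}
\overline G(x,y) \le \frac{C_M L^m}{|x-y|^{n+\sigma}} \quad \mbox{on } U \times U, \qquad \sup_{x \in \Omega} \int_{\R^n \setminus U} \overline G(x,y) \, dy \le C_M .
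\end{equation}
Since~$G_w(y,x) = -G_w(x,y)$ and~$\varphi$ vanishes outside~$\Omega$, the nonlocal term splits as
\begin{equation}\label{split}
\iint_{\CO} G_w \, \delta\varphi \, dx dy = \iint_{U \times U} G_w \, \delta\varphi \, dx dy + \int_\Omega h_w \varphi \, dx, \quad h_w(x) \coloneqq 2 \int_{\R^n \setminus U} G_w(x,y) \, dy,
\end{equation}
with~$|h_w| \le C_M$. The absolute convergence of the integral over~$U \times U$ is part of the next lemma.

\subsection*{Step 2: The nonlocal term as a divergence}

The following linear statement is the core of the argument.

\begin{lemma}\label{lem:div}
Let~$h \in L^d(\Omega)$ and let~$G \colon U \times U \to \R$ be measurable, with~$|G(x,y)| \le N |x-y|^{-n-\sigma}$. Then there is a field~$F \in C^\eps(\overline\Omega; \R^n)$ with~$\|F\|_{C^\eps(\overline\Omega)} \le C (N + \|h\|_{L^d(\Omega)})$ such that
\begin{equation}\label{div}
\iint_{U \times U} G \, \delta\varphi \, dx dy + \int_\Omega h \varphi \, dx = \int_\Omega F \cdot D\varphi \, dx \quad \mbox{for all } \varphi \in W^{1,1}_0(\Omega),
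\end{equation}
all integrals being absolutely convergent.
\end{lemma}

\begin{proof}
For~$\tau \in (0,1)$, write~$P_\tau(x) \coloneqq |x|^{1-n-\tau}$. This function is locally integrable, and the kernel in~\eqref{repr} satisfies
\begin{equation}\label{kernel}
|E(a) - E(b)| \le C |a-b|^\tau \big( P_\tau(a) + P_\tau(b) \big) \quad \mbox{for all } a, b \ne 0.
\end{equation}
To check this, assume~$|a| \le |b|$. If~$|a-b| \ge |a|/2$, bound the left-hand side by~$C|a|^{1-n}$. Otherwise, bound it by~$C|a-b||a|^{-n}$ through the mean value theorem.

For~$\zeta \in \overline\Omega$, set~$R_\zeta(x,y) \coloneqq E(x-\zeta) - E(y-\zeta)$ and define~$F \coloneqq F_1 + F_2$, where
\[
F_1(\zeta) \coloneqq \iint_{U \times U} G \, R_\zeta \, dx dy, \qquad F_2(\zeta) \coloneqq \int_\Omega h(x) E(x-\zeta) \, dx .
\]

Fix~$\tau \in (\sigma + \eps, 1)$. By~\eqref{kernel},
\[
|R_\zeta(x,y)| \le C |x-y|^\tau \big( P_\tau(x-\zeta) + P_\tau(y-\zeta) \big).
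\]
The four terms of~$R_\zeta - R_{\zeta'}$ can be paired in two ways, so~\eqref{kernel} also yields
\[
|R_\zeta(x,y) - R_{\zeta'}(x,y)| \le C \min\{|x-y|, |\zeta-\zeta'|\}^\tau \sum_{a \in \{x,y\}} \sum_{b \in \{\zeta,\zeta'\}} P_\tau(a-b),
\]
and we bound the power of the minimum by~$|\zeta-\zeta'|^\eps |x-y|^{\tau-\eps}$. Since~$\tau - \eps - \sigma > 0$ and~$U$ is bounded, integrating first in~$y$ we find
\[
\iint_{U \times U} |x-y|^{\tau-\eps-\sigma-n} P_\tau(x-b) \, dx dy \le C \quad \mbox{for all } b \in \overline\Omega,
\]
and by symmetry the same holds with~$P_\tau(y-b)$. Consequently,
\begin{equation}\label{F1}
\iint_{U \times U} |G| |R_\zeta| \, dx dy \le CN \quad \mbox{and} \quad |F_1(\zeta) - F_1(\zeta')| \le CN |\zeta-\zeta'|^\eps .
\end{equation}

As~$\eps < 1 - n/d$, both~$|E|$ and~$P_\eps$ belong to~$L^{d/(d-1)}_{\rm loc}(\R^n)$. H\"older's inequality and~\eqref{kernel} with~$\tau = \eps$ thus give
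\begin{equation}\label{F2}
\int_\Omega |h(x)| |E(x-\zeta)| \, dx \le C \|h\|_{L^d(\Omega)} \quad \mbox{and} \quad |F_2(\zeta) - F_2(\zeta')| \le C \|h\|_{L^d(\Omega)} |\zeta-\zeta'|^\eps .
\end{equation}

This proves the bound on~$F$. To obtain~\eqref{div}, insert~\eqref{repr} in its left-hand side and exchange the order of integration. The first inequalities in~\eqref{F1} and~\eqref{F2} justify the exchange and give the absolute convergence.
\end{proof}

We apply the lemma with~$G = G_w$ and~$h = h_w - f$. By~\eqref{Gbar} and~\eqref{split}, for every~$w \in W^{1,p}_g(\Omega)$ there is a field~$F_w$ such that, for all~$\varphi \in W^{1,p}_0(\Omega)$,
\begin{equation}\label{Fw}
\iint_{\CO} G_w \, \delta\varphi \, dx dy - \int_\Omega f \varphi \, dx = \int_\Omega F_w \cdot D\varphi \, dx, \qquad \|F_w\|_{C^\eps(\overline\Omega)} \le C_M L^m .
\end{equation}
The lemma with~$G = \overline G$, together with~\eqref{Gbar}, also shows that~$\overline G \, |\delta\varphi|$ is integrable over~$\CO$.

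\subsection*{Step 3: Existence and boundedness}

We now solve the truncated problem.

\begin{lemma}\label{lem:exist}
For all~$M, L \ge 1$, problem~\eqref{trunc} has a solution~$w$. It satisfies~$\|w\|_{L^\infty(\Omega)} \le C_0$, with~$C_0$ independent of~$M$ and~$L$.
\end{lemma}

\begin{proof}
For~$\eta, \varphi \in W^{1,p}_0(\Omega)$ and~$w = g + \eta$, let~$\langle \mathcal{M}\eta, \varphi \rangle$ be the left-hand side of~\eqref{trunc} minus its right-hand side. By~\eqref{Fw},
\[
\langle \mathcal{M}\eta, \varphi \rangle = \int_\Omega \big( A(x,Dw) + F_w \big) \cdot D\varphi \, dx,
\]
with~$F_w$ bounded uniformly in~$w$. Hence~$\mathcal{M}$ maps~$W^{1,p}_0(\Omega)$ into its dual, and it is coercive by~\eqref{monot} and the growth of~$A$. It is monotone, because~$A(x,\cdot)$ and~$\phi \circ T_{\ell(x,y)}$ are. It is hemicontinuous by dominated convergence, since~$|G_w| \le \overline G$. The Browder--Minty theorem provides~$\eta$ with~$\mathcal{M}\eta = 0$, that is, a solution~$w$ of~\eqref{trunc}.

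Let~$k \ge k_0 \coloneqq \|g\|_{L^\infty(U)}$ and~$\Omega_k \coloneqq \{x \in \Omega : |w(x)| > k\}$. We test~\eqref{trunc} with~$\varphi \coloneqq (w - T_k(w)) \chi_\Omega \in W^{1,p}_0(\Omega)$ and use~\eqref{split}. On the whole of~$U$, the function~$\varphi$ equals~$w - T_k(w)$, which is a non-decreasing function of~$w$. Thus~$G_w \, \delta\varphi \ge 0$ on~$U \times U$. If~$\varphi(x) > 0$ and~$y \notin U$, then~$\delta w(x,y) \ge -|g(y)|$, so that
\[
G_w(x,y) \ge -\Lambda^2 |g(y)|^{q-1} |x-y|^{-n-sq}.
\]
The case~$\varphi(x) < 0$ is symmetric, and~\eqref{tail} gives~$h_w \varphi \ge -C|\varphi|$. By the inequalities of H\"older and Sobolev,
\[
\int_{\Omega_k} A(x,Dw) \cdot Dw \, dx \le \int_\Omega (|f| + C) |\varphi| \, dx \le C \|\varphi\|_{L^{\frac{n}{n-1}}(\Omega)} \le C_1 \int_{\Omega_k} |Dw| \, dx .
\]
Since~$p > 1$,~\eqref{monot} implies~$A(x,z) \cdot z \ge (C_1 + 1)|z| - C$. It follows that~$\int_{\Omega_k} |Dw| \, dx \le C |\Omega_k|$, whence
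\[
Y(k) \coloneqq \int_\Omega (|w| - k)_+ \, dx \le |\Omega_k|^{\frac1n} \|\varphi\|_{L^{\frac{n}{n-1}}(\Omega)} \le C |\Omega_k|^{1 + \frac1n}.
\]
The function~$Y$ is Lipschitz and~$Y'(k) = -|\Omega_k|$ a.e. Therefore~$\big(Y^{\frac{1}{n+1}}\big)' \le -1/C$ at a.e.~$k > k_0$ with~$Y(k) > 0$. As~$Y(k_0) \le C |\Omega|^{1+\frac1n}$, we conclude that~$Y$ vanishes at some level~$C_0 \le k_0 + C$.
\end{proof}

From now on we take~$M \coloneqq 1 + 2(C_0 + k_0)$, so that~$C_M$ becomes an ordinary constant~$C$. Since~$w - g$ vanishes outside~$\Omega$, for every~$L \ge 1$ we have
\begin{equation}\label{boundM}
|\delta(w-g)| \le M \quad \mbox{a.e.~in } \R^n \times \R^n .
\end{equation}

\subsection*{Step 4: Conclusion}

Let~$w$ be given by Lemma~\ref{lem:exist} and set
\[
\lambda \coloneqq \big( 1 + \|F_w\|_{C^\eps(\overline\Omega)} \big)^{\frac{1}{p-1}}, \qquad \cA(x,z) \coloneqq \lambda^{1-p} \big( A(x, \lambda z) + F_w(x) \big).
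\]
By~\eqref{trunc} and~\eqref{Fw}, we have~$1 \le \lambda \le C L^{m/(p-1)}$, and~$v \coloneqq w/\lambda$ is a weak solution of the local equation~$\dive \cA(x,Dv) = 0$ in~$\Omega$, with trace~$g/\lambda$.

The field~$\lambda^{1-p} A(x, \lambda z)$ satisfies~\eqref{ass:A} with the same~$\Lambda$ and with~$\mu/\lambda$ in place of~$\mu$. The field~$\lambda^{1-p} F_w$ does not depend on~$z$ and has~$C^\eps$ norm at most one. As~$\eps \le \alpha$, the hypotheses of Theorem~\ref{thm:lieb} hold with~$\kappa = \mu/\lambda$ and with~$\Lambda_0$ depending only on~$p$,~$\Lambda$, and~$\Omega$. Moreover,~$\|v\|_{L^\infty(\Omega)} + \|g/\lambda\|_{C^{1,\eps}(\partial\Omega)} \le C$, by Lemma~\ref{lem:exist} and because~$\lambda \ge 1$. Hence~$\|v\|_{C^{1,\theta}(\overline\Omega)} \le C$, with~$\theta$ as in the statement of Theorem~\ref{main:thm}, and so
\begin{equation}\label{est}
\|w\|_{C^{1,\theta}(\overline\Omega)} \le C L^{\frac{m}{p-1}} .
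\end{equation}

The function~$w - g$ lies in~$W^{1,p}(\R^n)$ and its gradient is~$(Dw - Dg)\chi_\Omega$. By~\eqref{est}, it is Lipschitz on~$\R^n$ with constant at most~$C_2 L^{m/(p-1)}$, for some~$C_2 \ge 1$. Recalling that~$m < p-1$, we choose
\[
L \coloneqq C_2^{\frac{p-1}{p-1-m}}, \qquad \mbox{so that} \quad C_2 L^{\frac{m}{p-1}} = L .
\]
Together with~\eqref{boundM}, this gives
\[
|\delta w| \le |\delta g| + |\delta(w-g)| \le |\delta g| + \min\{M, L|x-y|\} = \ell .
\]
The truncation is thus inactive:~$G_w = \phi(\delta w) K$.

It remains to identify~$w$ with~$u$. Being Lipschitz and zero outside~$\Omega$, the function~$w - g$ belongs to~$\W^{s,q}_0(\Omega)$. Therefore~$\varphi = u - w$ is admissible in both~\eqref{weak} and~\eqref{trunc}. Subtracting the two identities, we get
\[
\int_\Omega \big( A(x,Du) - A(x,Dw) \big) \cdot (Du - Dw) \, dx + \iint_{\CO} \big( \phi(\delta u) - \phi(\delta w) \big) (\delta u - \delta w) K \, dx dy = 0 .
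\]
Both integrands are non-negative, so~\eqref{monot} forces~$Du = Dw$ a.e.~in~$\Omega$. Since~$u - w \in W^{1,p}_0(\Omega)$, we obtain~$u = w$. With our choice of~$L$, inequality~\eqref{est} is the estimate claimed in Theorem~\ref{main:thm}. \qed

\end{document}
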